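\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\partial\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\scshape\Large Sets Without Radial Limits for Blaschke Products\par}
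\vspace{0.5cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We characterize the $F_\sigma$ subsets of the unit circle that are exactly the set where some Blaschke product has no radial limit. The condition involves the conjugate functions of measures supported in the set, and for countable sets it becomes an explicit logarithmic test. We also prove that if the set where an inner function has no radial limit is dense in an arc, then it is not an $F_{\sigma\delta}$ set. Thus Kolesnikov's converse of Fatou's theorem fails for Blaschke products for some nowhere dense countable sets, and for every dense $G_\delta$ set of measure zero.
\end{abstract}

\section{Introduction}

Let $\D$ be the open unit disc and $m$ the normalized Lebesgue measure on $\T$. For a bounded analytic function $f$ in $\D$, write
\[
\NN(f)=\{\zeta\in\T:\ \lim_{r\to1}f(r\zeta)\text{ does not exist}\}.
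\]
This is a $G_{\delta\sigma}$ set, and it has measure zero by Fatou's theorem. Conversely, Lohwater and Piranian \cite{LP} showed that every $F_\sigma$ set of measure zero has the form $\NN(f)$, and Kolesnikov \cite{Kol} extended this to every $G_{\delta\sigma}$ set of measure zero.

Much less is known when $f$ has to be a Blaschke product. Belna, Colwell and Piranian \cite{BCP} prescribed the radial cluster sets at countably many points. Berman \cite{Ber} and Nicolau \cite{Nic} prescribed radial limits on null sets that are both $F_\sigma$ and $G_\delta$. Using their work, Danielyan and Pasias \cite{DP} realized every closed null set as $\NN(B)$ for a Blaschke product $B$, and Pasias \cite{Pas} realized every $G_{\delta\sigma}$ set whose \emph{closure} has measure zero. To our knowledge this is the most general result so far. Some extra hypothesis is needed: by Collingwood's maximality theorem \cite[Chapter~4]{CL}, if $\NN(B)$ is dense in an arc, then it is residual there.

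Our first result finds the exact hypothesis in the setting of Lohwater and Piranian. Let $F\subset\T$ be closed and let $\nu$ be a probability measure with $\supp\nu\subset F$. Outside $F$, the conjugate function of $\nu$ is the ordinary integral
\[
\tilde\nu(e^{it})=\int\cot\frac{t-s}{2}\,d\nu(e^{is}).
\]
We say that $F$ \emph{shelters} $\nu$ if its positive or its negative part is integrable there, that is,
\[
\int_{\T\setminus F}\tilde\nu^{+}\,dm<\infty
\qquad\text{or}\qquad
\int_{\T\setminus F}\tilde\nu^{-}\,dm<\infty .
\]
Consider the following condition on a set $E\subset\T$.
\begin{equation}\tag{S}\label{S}
\parbox{0.84\textwidth}{\itshape Every non-empty closed set $F\subset\T$ meets an open arc $I$ such that $F$ shelters no probability measure whose support is contained in $E\cap I$.}
\end{equation}

\begin{maintheorem}\label{thm:fsigma}
Let $E\subset\T$ be an $F_\sigma$ set.
\begin{enumerate}
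\item[(a)] If $E=\NN(\theta)$ for an inner function $\theta$, then $E$ satisfies \eqref{S}.
\item[(b)] If $E$ satisfies \eqref{S}, then there is a Blaschke product $B$ with $\NN(B)=E$. The same is true for every $G_{\delta\sigma}$ subset of $E$.
\end{enumerate}
\end{maintheorem}

Closed null sets satisfy \eqref{S}, so part~(b) contains the realization theorem of Pasias. For countable sets it is enough to test point masses. For example, consider the symmetric Cantor set obtained by removing the proportion $\gamma_k$ at step $k$. The endpoints of its intervals form a set $\NN(B)$ if and only if $\sum k\gamma_k=\infty$. For uncountable sets we show that point masses do not suffice.

Part~(a) combines Poltoratski's theorem on quotients of Cauchy integrals with a category argument of Collingwood's type. Part~(b) is built on the idea with which Lorenzo \cite{Lor} described the finite angular derivative sets of Blaschke products. A finite block of zeros of arbitrarily small mass can have a fixed effect on a compact set and almost none away from it, and such blocks can be accumulated over the layers of a $G_\delta$ set. In \cite{Lor} the effect is a sum of positive terms, and equally spaced zeros produce it. Here the effect is a rotation of the argument, the kernel changes sign, and the zeros must avoid the radii ending in a given closed set. We find the blocks by duality, and sheltered measures are precisely the dual obstruction.

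Collingwood's theorem leaves open whether Kolesnikov's theorem holds for Blaschke products when the set is residual. Our second result shows that it does not.

\begin{maintheorem}\label{thm:dense}
Let $\theta$ be an inner function such that $\NN(\theta)$ is dense in some arc. Then $\NN(\theta)$ is not an $F_{\sigma\delta}$ set. In particular, no $G_\delta$ set that is dense in an arc has the form $\NN(\theta)$.
\end{maintheorem}

The proof uses stopping times to steer $\theta$ along a radius, a familiar device in the study of Bloch functions; see, for instance, \cite{Roh}. We do not obtain a description of the sets $\NN(B)$ among all $G_{\delta\sigma}$ sets. That problem remains open, and Theorem~\ref{thm:dense} shows that it involves restrictions of a new kind.

Section~2 fixes notation and states the classical results we need. Section~3 contains the proof of Theorem~\ref{thm:fsigma}, the criterion for countable sets and the examples. The stopping-time construction is carried out in Section~4 and is applied in Section~5 to prove Theorem~\ref{thm:dense}.

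\section{Preliminaries}

Our Blaschke products are products of factors $\frac{|a|}{a}\frac{a-z}{1-\bar az}$ with $0<|a|<1$. The \emph{mass} of such a product is $\sum(1-|a|)$, where zeros are counted with multiplicity. A product of Blaschke products with summable masses is again a Blaschke product. We will use the inequality
\begin{equation}\label{eq:prod}
\Bigl|1-\prod_jw_j\Bigr|\le\sum_j|1-w_j|,\qquad |w_j|\le1.
\end{equation}

Radial boundary values are denoted by $f^*$. For a finite real measure $\sigma$ on $\T$, put
\[
H_\sigma(z)=\int\frac{\xi+z}{\xi-z}\,d\sigma(\xi),\qquad
\mathcal K\sigma(z)=\int\frac{d\sigma(\xi)}{1-\bar\xi z},
\]
so that $H_\sigma=2\mathcal K\sigma-\sigma(\T)$. Let $\tilde\sigma=\Im H_\sigma^*$, which agrees with the formula in the introduction off the support of $\sigma$. We write $H_u$ and $\tilde u$ when $\sigma=u\,dm$. If $u$ is smooth, then $H_u$ is continuous on $\overline\D$ with boundary values $u+i\tilde u$. If $\nu$ is a singular probability measure, then $H_\nu^*=i\tilde\nu$ almost everywhere, and $\Re H_\nu(r\zeta)\to\infty$ for $\nu$-almost every $\zeta$.

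\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] If $F$ shelters $\nu$, then so does every closed set that contains $F$, and every closed set that coincides with $F$ in a neighbourhood of $\supp\nu$.
\item[(b)] A closed set of measure zero shelters no measure.
\item[(c)] If $L\subset F$ is compact and $m(L)>0$, then $F$ shelters $m|_L/m(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\tilde\nu$ is bounded outside any neighbourhood of $\supp\nu$. In (b), a measure $\nu$ supported in the set is singular. Hence $(H_\nu-1)/(H_\nu+1)$ is an inner function vanishing at $0$, and so it preserves $m$. Thus $\tilde\nu$ has the Cauchy distribution, and neither $\tilde\nu^+$ nor $\tilde\nu^-$ is integrable. In (c) the conjugate function is in $L^2$.
\end{proof}

\begin{theoremA}[Poltoratski \cite{Pol}; see also \cite{CMR}]\label{thm:Pol}
Let $\mu$ be a finite positive measure on $\T$ with singular part $\mu_s$, and let $\varphi\in L^1(\mu)$. Then $\mathcal K(\varphi\mu)/\mathcal K\mu$ has non-tangential limit $\varphi(\zeta)$ at $\mu_s$-almost every $\zeta$.
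\end{theoremA}

Let $\nu$ be a singular probability measure and $\sigma$ a finite real measure. Apply Theorem~\ref{thm:Pol} with $\mu=\nu+|\sigma|$ to the densities of $\sigma$ and of $\nu$. The second density is positive $\nu$-almost everywhere, so $\mathcal K\sigma/\mathcal K\nu$ has finite radial limits $\nu$-almost everywhere. Since $|H_\nu|\to\infty$ on $\nu$-almost every radius,
\begin{equation}\label{eq:Pol}
H_\sigma/H_\nu\ \text{ has finite radial limits $\nu$-almost everywhere.}
\end{equation}

For a finite positive measure $\sigma$ on $\R$, let $C_\sigma(z)=\int(t-z)^{-1}d\sigma(t)$. For real $x$, let $C_\sigma(x)$ be the limit of $C_\sigma(x+iy)$ as $y\downarrow0$. If $\sigma$ is singular, this limit exists and is real almost everywhere. We need Boole's formula \cite[Chapter~7]{CMR} and the maximal form of Kolmogorov's inequality \cite[Chapter~III]{Gar}.

\begin{theoremA}\label{thm:Boole}
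There is an absolute constant $A_0$ such that, for every finite positive singular measure $\sigma$ on $\R$ and every $\lambda>0$,
\begin{gather*}
|\{x:C_\sigma(x)>\lambda\}|=|\{x:C_\sigma(x)<-\lambda\}|=\|\sigma\|/\lambda,\\
|\{x:\sup_{y>0}|C_\sigma(x+iy)|>\lambda\}|\le A_0\|\sigma\|/\lambda.
\end{gather*}
\end{theoremA}

\section{Sets without radial limits}

We begin with two results that explain why sheltered measures are an obstruction.

\begin{lemma}\label{lem:conv}
Let $\nu$ be a singular probability measure sheltered by $F$, and let $I$ be an open arc containing $\supp\nu$. Let $g$ be bounded and analytic in $\D$, with $\Re g\ge0$ and with $\Re g^*=0$ almost everywhere on $F\cap I$. Then $\nu(\NN(g))=0$.
\end{lemma}

\begin{proof}
Write $g^*=u+iv$ and $h=H_\nu$. Suppose that $\tilde\nu^+$ is integrable outside $F$; the other case is symmetric. Since $\tilde\nu$ is bounded outside $I$ and $u=0$ almost everywhere on $F\cap I$, we have $u\tilde\nu^+\in L^1(m)$.

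For $\eps>0$, the function $h_\eps=h/(1+\eps h)$ is bounded and has positive real part, and $\int\Re h_\eps^*\,dm=h_\eps(0)\le1$. Since $h^*=i\tilde\nu$,
\[
\Im(gh_\eps)^*=\frac{u\,\tilde\nu}{1+\eps^2\tilde\nu^2}+v\Re h_\eps^*
\le u\tilde\nu^++\|g\|_\infty\Re h_\eps^*.
\]
So the positive parts of the functions $\Im(gh_\eps)^*$ are bounded in $L^1(m)$. Their integrals $h_\eps(0)\Im g(0)$ are bounded too. Hence the functions themselves are bounded in $L^1(m)$.

Let $\sigma$ be a weak-star cluster point as $\eps\to0$. Then $\Im(gh)$ is the Poisson integral of $\sigma$, so $gh=iH_\sigma+a$ for some $a\in\R$. The conclusion follows from \eqref{eq:Pol}, because $g=(iH_\sigma+a)/H_\nu$.
\end{proof}

\begin{proposition}\label{prop:residual}
Let $\theta$ be inner and let $F$ be a non-empty closed set. Assume that, for every open arc $I$ meeting $F$, the set $F$ shelters a probability measure with support in $\NN(\theta)\cap I$. Then $m(F\cap I)>0$ for every such arc, and $\NN(\theta)\cap F$ is residual in $F$.
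\end{proposition}

\begin{proof}
Fix $w\in\{1,-1\}$ and let $J_w=\{\xi\in\T:|\xi-w|\le1/4\}$. Let $\phi$ map $\D$ conformally onto $\{z\in\D:\Re z>0\}$, with $J_w$ corresponding to the semicircle. It extends to a homeomorphism of the closures. Hence $g=\phi\circ\theta$ satisfies $\NN(g)=\NN(\theta)$.

Let $I$ meet $F$ and let $\nu$ be a measure as in the statement. It is singular, because $m(\NN(\theta))=0$. If $\theta^*\notin J_w$ almost everywhere on $F\cap I$, then $\Re g^*=0$ almost everywhere on $F\cap I$. Lemma~\ref{lem:conv} then gives $\nu(\NN(\theta))=0$, which is absurd. Therefore $\theta^*\in J_w$ on a subset of $F\cap I$ of positive measure. In particular, the relatively open sets
\[
\{\zeta\in F:\ |\theta(r\zeta)-w|<1/2\text{ for some }r\in(1-1/k,1)\},\qquad w=\pm1,\ k\ge1,
\]
are dense in $F$. Their intersection is contained in $\NN(\theta)$.
\end{proof}

We turn to the construction. Call $(L,F)$ a \emph{free pair} if $L\subset F\subset\T$ are non-empty closed sets and $F$ shelters no probability measure supported in $L$. In that case $m(L)=0$ by Lemma~\ref{lem:basic}(c).

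\begin{lemma}[Duality]\label{lem:dual}
Let $(L,F)$ be a free pair, $0<\eta<1$ and $\tau\in\{1,-1\}$. There is a function $g$, analytic in $\D$ and continuous on $\overline\D$, with $|g|\le1$, $\Re g\ge0$ and $g(0)\in\R$, such that
\begin{enumerate}
\item[(i)] $\Re g|_{\T}$ vanishes outside a compact subset of $\{\zeta\in\T\setminus F:\dist(\zeta,L)<\eta\}$;
\item[(ii)] $|g-\tau i|<\eta$ on $L$, and $|g(z)|<\eta$ whenever $\dist(z,L)\ge\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M>0$ and $0<\rho\le\eta/2$, and put $U=\{\zeta\in\T\setminus F:\dist(\zeta,L)<\rho\}$. Let $\mathcal U$ be the convex set of smooth functions $0\le u\le\pi/4$ with compact support in $U$. We claim that some $u\in\mathcal U$ satisfies $\tau\tilde u>M$ on $L$.

Otherwise, the Hahn--Banach theorem separates $\{\tau\tilde u|_L:u\in\mathcal U\}$ from the open convex set $\{\varphi\in C(L):\varphi>M\}$. The separating functional is positive, since it is bounded below on the latter set. We obtain a probability measure $\nu$ on $L$ with $\int\tau\tilde u\,d\nu\le M$ for all $u\in\mathcal U$. The cotangent kernel is odd, and it is bounded on $L\times\supp u$, so
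\[
-\int u\,\tau\tilde\nu\,dm=\int\tau\tilde u\,d\nu\le M,\qquad u\in\mathcal U.
\]
Taking the supremum over $u$ gives $\int_U(\tau\tilde\nu)^-dm\le4M/\pi$. Since $\tilde\nu$ is bounded on the rest of $\T\setminus F$, the set $F$ shelters $\nu$. This contradiction proves the claim.

Take such a function $u$ and set $g=\tan H_u$. The values of $H_u$ lie in the strip $0\le\Re w\le\pi/4$. The tangent maps this strip into $\{|z|\le1,\ \Re z\ge0\}$ and maps the imaginary axis into itself. This gives (i) and the properties stated before it. On $L$ we have $g=i\tanh\tilde u$. If $\dist(z,L)\ge\eta$, then $|H_u(z)|\le\pi m(U)/\eta$, and $m(U)\to0$ as $\rho\to0$. Thus (ii) holds when $M$ is large and $\rho$ is small.
\end{proof}

The next lemma is our counterpart of the local block of \cite{Lor}. Along each radius ending in $L$, the argument of the block turns by a fixed amount and then turns back.

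\begin{lemma}[Local block]\label{lem:block}
Let $(L,F)$ be a free pair, $0<\eps\le1/10$ and $0<\eta\le\eps/100$. There are a finite Blaschke product $b$ of mass at most $\eta$ and a number $\eta'\in(0,\eta)$ such that
\begin{enumerate}
\item[(i)] $|b(z)-1|\le\eta$ for all $z\in\overline\D$ with $\dist(z,L)\notin(\eta',\eta)$;
\item[(ii)] $|b(r\zeta)-1|\le3\eps$ for all $\zeta\in F$ and $0\le r\le1$;
\item[(iii)] every radius ending in $L$ contains a point $z$ with $|b(z)-1|\ge\eps/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_+$ be given by Lemma~\ref{lem:dual} with parameters $\eta$ and $\tau=1$. Choose $\eta_1\in(0,\eta)$ so that $|g_+(z)-i|<\eta$ whenever $\dist(z,L)\le\eta_1$. Let $g_-$ be given by the same lemma with parameters $\eta_1$ and $\tau=-1$, and put $g=g_++g_-$. Then $|g|\le2$, and
\begin{equation}\label{eq:g}
\begin{aligned}
|g(z)|&<2\eta&&\text{if $z\in L$ or $\dist(z,L)\ge\eta$},\\
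|g(z)-i|&<2\eta&&\text{if $z=(1-\eta_1)\zeta$ with $\zeta\in L$}.
\end{aligned}
\end{equation}

Moreover $g=H_v$, where $v=\Re g|_{\T}\ge0$. The support of $v$ is disjoint from the compact set
\[
X=\{r\zeta:\zeta\in F,\ 0\le r\le1\}\cup\{z\in\overline\D:\dist(z,L)\ge\eta\}.
\]
Hence $\eps g$ is a uniform limit on $X$ of finite sums $\sum_jt_j(\xi_j+z)/(\xi_j-z)$, where $\xi_j\in\supp v$, $t_j>0$ and $\sum t_j=\eps g(0)\le\eta$. The Blaschke factor with zero $(1-t)\xi$ equals
\[
1-t\,\frac{\xi+z}{\xi-(1-t)z}.
\]
Place a zero of multiplicity $N$ at each point $(1-t_j/N)\xi_j$. As $N\to\infty$, the resulting product tends uniformly on $X$ to $\exp\bigl(-\sum_j t_j(\xi_j+z)/(\xi_j-z)\bigr)$. We thus obtain a finite Blaschke product $b$ of mass at most $\eta$ with
\[
|b-e^{-\eps g}|\le\eta/4\quad\text{on }X.
\]

The function $e^{-w}$ is $1$-Lipschitz on $\Re w\ge0$, so $|b-1|\le\eps|g|+\eta/4$ on $X$. This proves (ii). By \eqref{eq:g}, it also gives $|b(z)-1|<\eta/2$ when $z\in L$ or $\dist(z,L)\ge\eta$. Now (i) follows from the continuity of $b$ on $\overline\D$. Finally, at $z=(1-\eta_1)\zeta$ with $\zeta\in L$,
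\[
|b(z)-1|\ge|e^{-i\eps}-1|-2\eps\eta-\eta/4\ge\eps/2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:Gdelta}
Let $(L,F)$ be a free pair, let $S\subset L$ be a non-empty $G_\delta$ set, and let $0<\eps\le1/10$. There is a Blaschke product $B$ of mass at most $\eps$ such that $\NN(B)=S$, the radial limits of $B$ outside $S$ are unimodular, and
\[
|B(r\zeta)-1|\le4\eps,\qquad\zeta\in F,\ 0\le r<1.
\]
\end{proposition}

\begin{proof}
Write $S=\bigcap_kV_k$, where the sets $V_k$ decrease and are relatively open in $L$. Since $m(L)=0$, the set $L$ is totally disconnected. Hence each $V_k$ is a finite or countable disjoint union of non-empty sets that are open and closed in $L$. List the pieces of all the $V_k$, keeping repetitions, as $P_1,P_2,\ldots$. A point belongs to $S$ exactly when it lies in $P_j$ for infinitely many $j$.

Apply Lemma~\ref{lem:block} successively to the free pairs $(P_j,F)$, obtaining $b_j$ and $\eta_j'$. Choose the parameters $\eta_j$ so that
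\[
\eta_j\le2^{-j}\eps/100,\qquad\eta_{j+1}\le\eta_j',\qquad2\eta_j\le\dist(P_j,L\setminus P_j),
\]
the last condition being void when $P_j=L$. Put $B=\prod_jb_j$. If $\dist(z,P_j)<\eta_j$, then $\dist(z,P_j)=\dist(z,L)$. Therefore $|b_j-1|\le\eta_j$ outside
\[
R_j=\{z\in\overline\D:\eta_j'<\dist(z,L)<\eta_j\}.
\]
The sets $R_j$ are pairwise disjoint. By \eqref{eq:prod}, $|B-1|\le3\eps+\sum\eta_j\le4\eps$ on the radii ending in $F$.

Let $\zeta\notin S$. Whether or not $\zeta\in L$, we have $\dist(\zeta,P_j)\ge2\eta_j$ for all large $j$. Since $|r\zeta-\xi|\ge|\zeta-\xi|/2$ for $\xi\in\T$, the whole radius is then at distance at least $\eta_j$ from $P_j$. Hence $\prod b_j$ converges uniformly on the closed radius, and $B$ has a unimodular radial limit at $\zeta$.

Let $\zeta\in S$. For each of the infinitely many $j$ with $\zeta\in P_j$, the radius contains a point $z_j$ with $|b_j(z_j)-1|\ge\eps/2$. Then $z_j\in R_j$, so $z_j\to\zeta$ and $|B(z_j)-1|\ge\eps/2-\eps/100$. On the other hand, $(1-\eta_j)\zeta$ lies in none of the sets $R_i$, so $|B((1-\eta_j)\zeta)-1|\le\eps/100$. Thus $\zeta\in\NN(B)$.
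\end{proof}

To assemble these products we need only a weaker form of \eqref{S}, relative to a representation $E=\bigcup_jK_j$ by countably many compact sets.
\begin{equation}\tag{S$'$}\label{S'}
\parbox{0.84\textwidth}{\itshape Every non-empty closed set $F$ meets an open arc $I$ such that $F$ shelters no probability measure whose support is contained in one of the sets $K_j\cap I$.}
\end{equation}

\begin{lemma}[Layers]\label{lem:layers}
Assume \eqref{S'}, and let $S\subset E$ be a non-empty $G_{\delta\sigma}$ set. There are a finite or infinite sequence of free pairs $(L_n,F_n)$ and pairwise disjoint non-empty $G_\delta$ sets $S_n\subset L_n$ such that $S=\bigcup_nS_n$ and every point of $\T$ lies in all but finitely many of the sets $F_n$.
\end{lemma}

\begin{proof}
We use the usual transfinite exhaustion. Let $D_0=\T$. If the closed set $D_\alpha$ is non-empty, let $I_\alpha$ be an arc given by \eqref{S'} for $F=D_\alpha$, and put $D_{\alpha+1}=D_\alpha\setminus I_\alpha$. At limit ordinals take intersections. These closed sets decrease strictly, so they become empty at a countable ordinal. The sets $D_\alpha\cap I_\alpha$ partition $\T$, and each $K_j\cap D_\alpha\cap I_\alpha$ is $\sigma$-compact. Consequently $E$ is a countable union of compact sets $L$, each of which forms a free pair $(L,D_\alpha)$ for some $\alpha$.

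Write $S=\bigcup_pG_p$, where each $G_p$ is a $G_\delta$ subset of one of these sets $L$. The complement of $\bigcup_{q<p}G_q$ is a union of closed sets $Y_1,Y_2,\ldots$, so it is the disjoint union of the $G_\delta$ sets $Y_i\setminus\bigcup_{l<i}Y_l$. Intersect these with $G_p$, do this for every $p$, and discard empty sets. We obtain a partition of $S$ into $G_\delta$ sets $S_n\subset L_n$, with $(L_n,D_{\alpha(n)})$ free. Define
\[
F_n=D_{\alpha(n)}\cup\{\zeta\in\T:\dist(\zeta,L_n)\ge1/n\}.
\]
The pair $(L_n,F_n)$ is free by Lemma~\ref{lem:basic}(a).

Fix $\zeta\in\T$, and let $\beta$ be the ordinal with $\zeta\in D_\beta\setminus D_{\beta+1}$. If $\alpha(n)\le\beta$, then $\zeta\in D_{\alpha(n)}\subset F_n$. If $\alpha(n)>\beta$, then $L_n\subset D_{\beta+1}$, so $\zeta\in F_n$ as soon as $1/n\le\dist(\zeta,D_{\beta+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fsigma}]
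\textbf{Necessity.} Suppose that $E=\NN(\theta)$ and that \eqref{S} fails for a closed set $F$. By Proposition~\ref{prop:residual}, $E\cap F$ is residual in $F$, and every closed null set is nowhere dense in $F$. Since $E$ is a countable union of closed null sets, this contradicts Baire's theorem.

\medskip\noindent\textbf{Sufficiency.} We use only \eqref{S'}. Let $S\subset E$ be a $G_{\delta\sigma}$ set. If $S$ is empty, any finite Blaschke product works. Otherwise take $S_n$, $L_n$ and $F_n$ from Lemma~\ref{lem:layers}. Let $B_n$ be given by Proposition~\ref{prop:Gdelta} for these sets and $\eps=2^{-n}/10$. Then $B=\prod_nB_n$ is a Blaschke product.

Fix $\zeta\in\T$. Since $\zeta\in F_n$ for all but finitely many $n$,
\[
\sum_n\sup_{0\le r<1}|B_n(r\zeta)-1|<\infty.
\]
Hence the product of those $B_n$ for which $\zeta\notin S_n$ converges uniformly on the radius, and it has a unimodular radial limit. If $\zeta\notin S$, this product is $B$. If $\zeta\in S$, exactly one factor has been left out, and that factor has no radial limit at $\zeta$. Therefore $\NN(B)=S$.
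\end{proof}

A closed null set $E$ satisfies \eqref{S}. Indeed, if $F\not\subset E$ we choose an arc that meets $F$ and misses $E$, and if $F\subset E$ we use Lemma~\ref{lem:basic}(b). So every $G_{\delta\sigma}$ set with null closure has the form $\NN(B)$, as was proved in \cite{Pas}.

\subsection{Countable sets}

We say that $F$ shelters a point $e^{ix}\in F$ if it shelters the point mass there. Explicitly, this means that
\begin{equation}\label{eq:point}
\int_{\{0<t<1:\ e^{i(x+t)}\notin F\}}\frac{dt}{t}<\infty
\qquad\text{or}\qquad
\int_{\{0<t<1:\ e^{i(x-t)}\notin F\}}\frac{dt}{t}<\infty.
\end{equation}
These conditions are one-sided relatives of Frostman's condition \cite{Fro}.

\begin{corollary}\label{cor:countable}
For a countable set $E\subset\T$, the following are equivalent:
\begin{enumerate}
\item[(a)] $E=\NN(B)$ for some Blaschke product $B$;
\item[(b)] $E=\NN(\theta)$ for some inner function $\theta$;
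\item[(c)] there is no non-empty closed set $F$ in which the points of $E\cap F$ satisfying \eqref{eq:point} are dense.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (c) is \eqref{S'} when the $K_j$ are the points of $E$. It follows from \eqref{S}, and it is all that was used in the proof of sufficiency.
\end{proof}

In the two examples below we identify $t\in[0,1]$ with $e^{it}$. For a sequence $\gamma_k\in(0,1)$, let $Q\subset[0,1]$ be the Cantor set obtained by removing at step $k$, from each remaining interval, the open middle part of relative length $\gamma_k$.

\begin{corollary}\label{cor:cantor}
The endpoints of the intervals in the construction of $Q$ form a set $\NN(B)$ if and only if $\sum_kk\gamma_k=\infty$.
\end{corollary}

\begin{proof}
If $\sum\gamma_k=\infty$, then $Q$ is null and both statements hold. Assume that $\sum\gamma_k<\infty$. The intervals of generation $k$ have length $\ell_k\asymp2^{-k}$, and the proportion of each of them lying outside $Q$ is
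\[
\tau_k=1-\prod_{j>k}(1-\gamma_j)\asymp\sum_{j>k}\gamma_j.
\]
Let $x$ be a left endpoint; right endpoints are symmetric. The second integral in \eqref{eq:point}, with $F=Q$, diverges. The first converges if and only if $\int_0^1|(x,x+r)\setminus Q|\,r^{-2}dr<\infty$. Since $|(x,x+\ell_k)\setminus Q|=\tau_k\ell_k$ for large $k$, this means that $\sum\tau_k<\infty$, that is, $\sum k\gamma_k<\infty$.

If this series converges, then $F=Q$ violates Corollary~\ref{cor:countable}(c). If it diverges, no closed subset of $Q$ shelters an endpoint. A closed set in which endpoints are dense is contained in $Q$, so (c) holds.
\end{proof}

The next result shows that the measures in \eqref{S} cannot be replaced by points.

\begin{proposition}\label{prop:example}
There is an $F_\sigma$ set $E$ of measure zero that is not $\NN(\theta)$ for any inner function $\theta$, although every countable subset and every compact subset of $E$ has the form $\NN(B)$.
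\end{proposition}

\begin{proof}
Let $K$ be the ternary Cantor set, $\nu$ its natural measure and $d=\log2/\log3$. Thus $\nu([x-r,x+r])\asymp r^d$ for $x\in K$ and $0<r\le1$. For $s\notin K$, this gives
\[
|C_\nu(s)|\lesssim\dist(s,K)^{d-1},\qquad|C_\nu'(s)|\lesssim\dist(s,K)^{d-2}.
\]
In a gap $J=(a,b)$ of length $3^{-k}$, the function $C_\nu(s)$ is the difference of two terms comparable to $(b-s)^{d-1}$ and $(s-a)^{d-1}$. So it vanishes at a point $s_J$ with $s_J-a\asymp b-s_J$. Choose three open subintervals of $J$: one of length $\kappa k^{-2}3^{-k}$ at each end, and one of radius $\kappa k^{-2/3}3^{-k}$ centred at $s_J$. Here $\kappa$ is a small absolute constant, so that their closures are disjoint. Let $W$ be the union of all these intervals together with $(-1,0)$ and $(1,2)$. Since $2d>1$,
\begin{equation}\label{eq:W1}
\int_W|C_\nu(s)|\,ds\lesssim1+\sum_k\bigl(k^{-2d}+k^{-4/3}\bigr)<\infty.
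\end{equation}

We claim that
\begin{equation}\label{eq:W2}
\int_{W\cap(-\infty,x)}\frac{dt}{x-t}=\int_{W\cap(x,\infty)}\frac{dt}{t-x}=\infty,\qquad x\in K.
\end{equation}
We treat the first integral; the second is handled in the same way. Expand $x$ in base $3$ with digits $0$ and $2$. If the digit $2$ occurs finitely often, then $W$ contains an interval with right endpoint $x$. Otherwise let $k_1<k_2<\cdots$ be its positions. For each $i$ there is a gap of length $3^{-k_i}$ to the left of $x$, at distance at most $3^{1-k_{i+1}}$ from $x$. If $3^{k_{i+1}-k_i}\ge k_i^2$, the interval at its right end contributes at least $\log(1+\kappa/3)$. If this happens for only finitely many $i$, then $k_{i+1}-k_i\le k_i^{1/3}$ for large $i$. The central intervals then contribute at least $\kappa k_i^{-2/3}\ge\kappa\log(k_{i+1}/k_i)$ each. In both cases the integral diverges.

Now enumerate the open subintervals of $(0,1)$ with rational endpoints as $I_1,I_2,\ldots$. If $I_j$ is covered by the sets $\overline{W_i}$ already chosen, skip the index $j$. Otherwise place a similar copy $(K_j,\nu_j,W_j)$ of $(K,\nu,W)$ so that $\overline{W_j}$ lies in $I_j$ and misses those sets. Take it so small that $\int_{W_j}|C_{\nu_i}|\le2^{-j}$ for all earlier $i$. Put $E=\bigcup_jK_j$ and $F=\overline E$.

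Each $W_j$ is disjoint from $F$. An interval $I_j$ disjoint from $F$ must have been skipped, and each $\overline{W_i}\setminus W_i$ is null. Hence $[0,1]\setminus F$ equals $\bigcup_jW_j$ up to a null set. We have $\tilde\nu_i=-2C_{\nu_i}+O(1)$ on $[0,1]$, and $C_{\nu_i}$ is bounded on each earlier set $W_j$. Together with \eqref{eq:W1}, this shows that $F$ shelters every $\nu_i$.

If $I_j$ contains a point of $K_i$ and $j>i$, then $j$ is not skipped. Indeed, a small neighbourhood of that point misses the other sets $\overline{W_l}$ with $l<j$, and it is not covered by $\overline{W_i}$. So every open arc meeting $F$ contains some $K_j$, and \eqref{S} fails for $E$.

On the other hand, by \eqref{eq:W2}, no closed subset of $F$ shelters a point of $E$. Thus Corollary~\ref{cor:countable} applies to every countable subset of $E$. Compact subsets of $E$ are null, so they satisfy \eqref{S}.
\end{proof}

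\section{The stopping-time construction}

In this section we work in the upper half-plane, with a function
\begin{equation}\label{eq:nev}
f(z)=\alpha+\beta z+\int_\R\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)d\mu(t),
\end{equation}
where $\alpha\in\R$, $\beta\ge0$, and $\mu$ is a positive singular measure with $\int(1+t^2)^{-1}d\mu<\infty$. We fix an open interval $I_0$ and assume that every subinterval of $I_0$ has positive $\mu$-measure. Let $\mathcal R$ be the set of $x\in I_0$ at which $f(x+iy)$ has a finite real limit $f(x)$ as $y\downarrow0$. It has full Lebesgue measure in $I_0$. Put
\[
\Delta(x,x')=\sup_{0<y\le1}|f(x+iy)-f(x'+iy)|.
\]

\begin{lemma}[Main lemma]\label{lem:main}
There is an absolute constant $A$ with the following property. For all $x\in\mathcal R$, $w\in\R$ and $\eps>0$, there is $x'\in\mathcal R$ such that
\[
|x'-x|<\eps,\qquad|f(x')-w|<\eps,\qquad\Delta(x,x')\le A|f(x)-w|.
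\]
\end{lemma}

We first isolate a piece of $\mu$ near which the rest of $\mu$ has little effect. Then we use that piece to move towards $w$.

\subsection{Choice of an interval}

Fix $q=(100/101)^{1/2}$ and $c=(1-q)/2$.

\begin{lemma}\label{lem:scale}
Suppose that $(-\ell,\ell)\subset I_0$ and $|f(i\ell)|\le\delta$. There are $s\in(-\ell,\ell)$ and $h\in(0,\ell]$ such that $J=[s-h,s+h]$ and $J'=[s-qh,s+qh]$ satisfy
\begin{equation}\label{eq:mass}
0<\mu(J')\le5\delta h,\qquad\mu(J\setminus J')\le\mu(J')/100,
\end{equation}
and, with an absolute constant $A_1\ge1$,
\begin{equation}\label{eq:rest}
|f(x+iy)-C_{\mu|_J}(x+iy)|\le A_1\delta,\qquad|x-s|\le(q+c)h,\quad0<y\le\ell.
\end{equation}
\end{lemma}

\begin{proof}
Since $\mu$ is singular and charges $(-\ell,\ell)$, there is $s\in(-\ell,\ell)$ with $\mu([s-r,s+r])/r\to\infty$ as $r\to0$. Put $J_j=[s-q^j\ell,s+q^j\ell]$ for $j\ge0$. From
\[
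\ell\Bigl(\beta+\int\frac{d\mu(t)}{|t-i\ell|^2}\Bigr)=\Im f(i\ell)\le\delta
\]
we get $\mu(J_0)\le5\delta\ell$. Let $k\ge0$ be the first index with $\mu(J_{k+1})\ge q^2\mu(J_k)$. It exists, because otherwise $\mu(J_j)/q^j\to0$. Then
\begin{equation}\label{eq:decay}
\mu(J_j)\le5\delta\ell q^{2j},\qquad0\le j\le k.
\end{equation}
With $h=q^k\ell$ we have $J=J_k$ and $J'=J_{k+1}$, and \eqref{eq:mass} follows.

For $z=x+iy$ as in \eqref{eq:rest}, write
\begin{align*}
f(z)-C_{\mu|_J}(z)={}&f(i\ell)+(z-i\ell)\Bigl(\beta+\int_{\R\setminus J_0}\frac{d\mu(t)}{(t-z)(t-i\ell)}\Bigr)\\
&+\int_{J_0\setminus J}\frac{d\mu(t)}{t-z}-\int_{J_0}\frac{d\mu(t)}{t-i\ell}.
\end{align*}
Since $q+c=1-c$, we have $|t-z|\ge c|t-s|$ for $t\notin J$. Also $|z-i\ell|\le3\ell$, and $|t-i\ell|\le3|t-s|$ for $t\notin J_0$. Hence the second term has modulus at most $(9/c)\Im f(i\ell)\le9\delta/c$. By \eqref{eq:decay}, the third has modulus at most
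\[
\sum_{0\le j<k}\frac{\mu(J_j)}{cq^{j+1}\ell}\le\frac{5\delta}{cq(1-q)}.
\]
The first and the last terms are bounded by $\delta$ and $5\delta$, respectively.
\end{proof}

\subsection{One step towards the target}

\begin{lemma}\label{lem:step}
Let $x\in\mathcal R$ and $w\in\R$, with $\lambda=|f(x)-w|>0$. There are points $x'\in\mathcal R$, arbitrarily close to $x$, such that
\[
|f(x')-w|\le\lambda/2,\qquad\Delta(x,x')\le(10A_0+1)\lambda.
\]
\end{lemma}

\begin{proof}
After translations we may assume that $x=0$ and $f(0)=0$, so that $|w|=\lambda$. Put $\delta=c\lambda/(8A_1)$. Choose $\ell_0\in(0,1]$ with $|f(iy)|\le\delta$ for $0<y\le\ell_0$. Let $\ell<\ell_0$ be so small that $[-2\ell,2\ell]\subset I_0$, and apply Lemma~\ref{lem:scale}. Put $\sigma_1=\mu|_{J'}$, $\sigma_2=\mu|_{J\setminus J'}$ and $M=\|\sigma_1\|$. By Theorem~\ref{thm:Boole} and \eqref{eq:mass},
\begin{align*}
|\{t:|C_{\sigma_1}(t)-w|<\lambda/4\}|&=\frac{4M}{3\lambda}-\frac{4M}{5\lambda}=\frac{8M}{15\lambda},\\
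|\{t:|C_{\sigma_2}(t)|>\lambda/8\}|&\le\frac{16M}{100\lambda},\\
|\{t:\sup_{y>0}|C_{\mu|_J}(t+iy)|>10A_0\lambda\}|&\le\frac{11M}{100\lambda}.
\end{align*}
So there is a point $x'$ in the first set and outside the other two, at which $f$, $C_{\sigma_1}$ and $C_{\sigma_2}$ have finite real limits.

Since $|C_{\sigma_1}(x')|>3\lambda/4$, we have
\[
\dist(x',J')\le\frac{4M}{3\lambda}\le\frac{20\delta h}{3\lambda}\le ch.
\]
Thus $|x'|\le2\ell$, $x'\in\mathcal R$, and \eqref{eq:rest} holds at $x'$ with $A_1\delta\le\lambda/8$. It follows that
\[
|f(x')-w|\le\lambda/4+\lambda/8+\lambda/8=\lambda/2.
\]

It remains to estimate $|f(x'+iy)-f(iy)|$. For $0<y\le\ell$ it is at most $10A_0\lambda+\lambda/8+\delta$. For $\ell\le y\le\ell_0$ we have $|x'|\le2y$, and hence $|t-iy|\le3|t-x'-iy|$ for real $t$. So \eqref{eq:nev} gives
\[
|f(x'+iy)-f(iy)|\le2y\Bigl(\beta+3\int\frac{d\mu(t)}{|t-iy|^2}\Bigr)\le6\Im f(iy)\le6\delta\le\lambda.
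\]
For $\ell_0\le y\le1$ it is at most $\lambda$ by uniform continuity, provided that $\ell$ is small enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Apply Lemma~\ref{lem:step} repeatedly, moving the point by less than $2^{-j}\eps$ at step $j$, and stop when the boundary value is within $\eps$ of $w$. The distance to $w$ is at least halved at each step. By the triangle inequality for $\Delta$, we may take $A=2(10A_0+1)$.
\end{proof}

\section{Dense sets without radial limits}

We now encode the convergence of a sequence in the behaviour of $f$ on a vertical line. Let $\N=\{1,2,\ldots\}$. The set
\[
\mathcal P=\{(n_j)\in\N^\N:n_j\to\infty\}
\]
is a complete $F_{\sigma\delta}$ set in the product topology. In particular, it is not a $G_{\delta\sigma}$ set; see \cite[Section~23.A]{Kec}.

\begin{proposition}\label{prop:coding}
Let $f$ be as in Section~4, with $I_0=(-2,2)$, $0\in\mathcal R$ and $f(0)=0$. There is a continuous map $\Psi:\N^\N\to[-1,1]$ such that $f(\Psi(n)+iy)$ has a limit in the Riemann sphere as $y\downarrow0$ if and only if $n\in\mathcal P$.
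\end{proposition}

\begin{proof}
Given $n=(n_j)$, set $w_0=0$, and $w_{2j-1}=1/n_j$ and $w_{2j}=0$ for $j\ge1$. Let $x_0=0$, and choose $y_0\in(0,1]$ with $|f(iy)|<1$ for $0<y\le y_0$. For $k\ge1$ we choose $x_k\in\mathcal R$ and $y_k\in(0,y_{k-1}/2)$, depending only on $w_1,\ldots,w_k$, so that $|x_k-x_{k-1}|<2^{-k}$ and
\begin{align}
|f(x_k+iy)-f(x_{k-1}+iy)|&<2^{-k},\qquad y_{k-1}\le y\le1,\label{eq:c1}\\
|f(x_k+iy)-w_k|&<2^{-k},\qquad0<y\le y_k,\label{eq:c2}\\
\Delta(x_{k-1},x_k)&\le A\bigl(|w_k-w_{k-1}|+2^{1-k}\bigr).\label{eq:c3}
\end{align}
To do this, apply Lemma~\ref{lem:main} with $x=x_{k-1}$, $w=w_k$, and $\eps\le2^{-k}$ so small that \eqref{eq:c1} holds by uniform continuity. Since $|f(x_{k-1})-w_{k-1}|\le2^{1-k}$, we get \eqref{eq:c3}. Then choose $y_k$ so that \eqref{eq:c2} holds.

Define $\Psi(n)=\lim x_k$. This map is continuous, because $x_k$ depends on finitely many coordinates and $|\Psi(n)-x_k|\le2^{-k}$. Write $x=\Psi(n)$. By \eqref{eq:c1}, $|f(x+iy)-f(x_k+iy)|\le2^{-k}$ for $y_k\le y\le1$. Hence
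\begin{align*}
|f(x+iy_k)-w_k|&\le2^{1-k},\\
|f(x+iy)-w_{k-1}|&\le2^{-k}+\Delta(x_{k-1},x_k)+2^{1-k},\qquad y_k\le y\le y_{k-1}.
\end{align*}
If $n\in\mathcal P$, then $w_k\to0$, and the second estimate together with \eqref{eq:c3} gives $f(x+iy)\to0$. If $n\notin\mathcal P$, some value $N$ occurs infinitely often in $n$. The first estimate then shows that both $0$ and $1/N$ are cluster values of $f(x+iy)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\NN(\theta)$ be dense in an open arc $\Gamma$. Choose $\zeta_0\in\Gamma$ at which $\theta$ has a unimodular radial limit. After multiplying $\theta$ by a constant, we may assume that this limit is $1$. Let $T$ be a M\"obius map of the upper half-plane onto $\D$ with $T(0)=\zeta_0$ and $T((-2,2))\subset\Gamma$, and put
\[
f=i\,\frac{1-\theta\circ T}{1+\theta\circ T}.
\]
By Lindel\"of's theorem, $T(x)\notin\NN(\theta)$ if and only if $f(x+iy)$ has a limit in the Riemann sphere as $y\downarrow0$. Likewise $f(iy)\to0$.

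The function $f$ has positive imaginary part and real boundary values almost everywhere. So it has the form \eqref{eq:nev} with $\mu$ singular. If $\mu$ vanished on a subinterval of $(-2,2)$, then $f$ would extend analytically across it, contrary to the density of $\NN(\theta)$ in $\Gamma$. Therefore Proposition~\ref{prop:coding} applies, and
\[
\mathcal P=(T\circ\Psi)^{-1}\bigl(\T\setminus\NN(\theta)\bigr).
\]
If $\NN(\theta)$ were an $F_{\sigma\delta}$ set, then $\mathcal P$ would be a $G_{\delta\sigma}$ set, which it is not. The last assertion follows because every $G_\delta$ subset of $\T$ is an $F_{\sigma\delta}$ set.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCP} C.~L. Belna, P.~Colwell and G.~Piranian, \emph{The radial behavior of Blaschke products}, Proc. Amer. Math. Soc. \textbf{93} (1985), 267--271.

\bibitem{Ber} R.~D. Berman, \emph{The sets of fixed radial limit value for inner functions}, Illinois J. Math. \textbf{29} (1985), 191--219.

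\bibitem{CMR} J.~A. Cima, A.~L. Matheson and W.~T. Ross, \emph{The Cauchy Transform}, Mathematical Surveys and Monographs 125, American Mathematical Society, Providence, RI, 2006.

\bibitem{CL} E.~F. Collingwood and A.~J. Lohwater, \emph{The Theory of Cluster Sets}, Cambridge University Press, Cambridge, 1966.

\bibitem{DP} A.~A. Danielyan and S.~Pasias, \emph{On a boundary property of Blaschke products}, arXiv:2110.10297.

\bibitem{Fro} O.~Frostman, \emph{Sur les produits de Blaschke}, Kungl. Fysiografiska S\"allskapets i Lund F\"orhandlingar \textbf{12} (1942), no.~15, 169--182.

\bibitem{Gar} J.~B. Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, New York, 2007.

\bibitem{Kec} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{Kol} S.~V. Kolesnikov, \emph{On sets of nonexistence of radial limits of bounded analytic functions}, Russian Acad. Sci. Sb. Math. \textbf{81} (1995), 477--485.

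\bibitem{LP} A.~J. Lohwater and G.~Piranian, \emph{The boundary behavior of functions analytic in a disk}, Ann. Acad. Sci. Fenn. Ser. A I, no.~239 (1957).

\bibitem{Lor} A.~Lorenzo, \emph{Finite angular derivative sets and almost isometries of the hyperbolic disc}, arXiv preprint, November 2026.

\bibitem{Nic} A.~Nicolau, \emph{Blaschke products with prescribed radial limits}, Bull. London Math. Soc. \textbf{23} (1991), 249--255.

\bibitem{Pas} S.~Pasias, \emph{On the boundary behavior of bounded analytic functions in the unit disc}, arXiv:2305.10870.

\bibitem{Pol} A.~G. Poltoratski, \emph{Boundary behavior of pseudocontinuable functions}, St. Petersburg Math. J. \textbf{5} (1994), 389--406.

\bibitem{Roh} S.~Rohde, \emph{The boundary behavior of Bloch functions}, J. London Math. Soc. (2) \textbf{48} (1993), 488--499.
\end{thebibliography}

\end{document}
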